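\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\spec}{spec}

\def\C{\mathbb C}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\T{\mathcal T}
\def\K{\mathcal K}
\def\Kbar{\overline{\mathcal K}{}}
\def\Vee{\mathcal V}
\def\Veebar{\overline{\mathcal V}{}}
\def\Dbar{\overline{\mathcal D}}
\def\Deebar{\overline{\mathbb D}}
\def\Lie{\mathcal L}
\def\Ha{\mathscr H}
\def\E{\mathscr E}
\def\rr{\mathfrak r}
\def\av{\mathrm{av}}
\def\inner{\mathbf i}
\def\ext{\mathbf e}
\def\bT{{}^b\!T}
\def\bdeebar{{}^b\overline\partial}
\def\deebarb{\overline\partial{}_b}
\def\Wedge{{\textstyle\bigwedge}}

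\begin{document}

\title[Indicial cohomology via Cartan's formula]{Indicial cohomology of complex $b$-manifolds\\ via Cartan's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mendoza computed the cohomology of the indicial complex of a complex $b$-manifold at a boundary component carrying an invariant Hermitian metric, and showed that its meromorphic classes have simple poles. We give short proofs of both results. Cartan's formula splits the harmonic forms directly, and the splitting lowers the order of a pole one step at a time. No spectral decomposition is used.
\end{abstract}

\maketitle

\section{Introduction}

A complex $b$-structure on a manifold $\M$ with boundary is an integrable complex structure on Melrose's $b$-tangent bundle \cite{Mel}. It has a Dolbeault operator $\bdeebar$, and it equips each compact component $\N$ of $\partial\M$ with
\begin{enumerate}
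\item an involutive subbundle $\Veebar\subset\C T\N$, with differential $\Deebar$;
\item a real nowhere vanishing section $\T$ of $\Veebar$;
\item a $\Deebar$-closed section $\beta_\rr$ of $\Veebar^*$ for each defining function $\rr$.
\end{enumerate}
The kernel of $\beta_\rr$ is a CR structure, and the operators $\Dbar(\sigma)=\Deebar+i\sigma\beta_\rr\wedge{}$, $\sigma\in\C$, form the indicial complex of $\bdeebar$. When $\Veebar$ has a $\T$-invariant metric, the main theorem of Mendoza \cite[Theorem~9.2]{Me} expresses the cohomology of $\Dbar(\sigma)$ through the spectrum and eigenspaces of $-i\Lie_\T$ on the $L^2$ kernel of the Kohn Laplacian. Its companion \cite[Proposition~9.5]{Me} says that every class of the indicial cohomology sheaf has a representative with a simple pole. We reprove both under the same hypotheses, and show in addition that the harmonic residue of a class is unique.

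The only earlier proofs we know are Mendoza's. He computes the Laplacian of $\Dbar(\sigma)$ as a block matrix and diagonalizes $-i\Lie_\T$ on its kernel. To pass from eigenvalues to spectrum he uses the selfadjointness theorem \cite[Theorem~2.5]{MeH}, whose proof involves a parametrix, Seeley's theorem on elliptic resolvents, and deficiency indices. For the poles he expands in joint eigenfunctions of two commuting operators. This produces small denominators, which he avoids by means of spectral cutoffs and partial Green operators.

Here the harmonic forms are found from first order identities and integration by parts, without computing the Laplacian of $\Dbar(\sigma)$. The spectrum is found by solving one elliptic equation, and the poles are reduced by a finite induction. The only analytic input is the Fredholm alternative for elliptic operators on a closed manifold.

The ingredients have precedents. The main step adapts the classical proof that Killing fields annihilate harmonic forms, see Yano and Bochner \cite{YB}. Related arguments give the splitting of harmonic forms on cosymplectic manifolds (Chinea, de Le\'on, and Marrero \cite{CLM}), the vanishing of de Rham cohomology twisted by a nonzero parallel $1$-form (de Le\'on, L\'opez, Marrero, and Padr\'on \cite{LLMP}), and the invariance of Dolbeault harmonic forms (Klemyatin \cite{Kl}). The operator $P$ of Section~\ref{sSpectrum} is Mendoza's $P_q(\sigma)$, and the idea of building a resolvent from a commuting elliptic operator is in \cite{MeH}. We use it at each $\tau$, real or not, which makes selfadjointness unnecessary. The reduction of poles is an elementary counterpart of the degeneration of Novikov's spectral sequence for a differential deformed by a closed $1$-form \cite{No}.

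\medskip
Section~\ref{sBoundary} recalls the definitions from \cite{Me}, and Section~\ref{sCR} derives the first order identities. Section~\ref{sSpectrum} treats the spectrum of $-i\Lie_\T$. The two results are proved in Section~\ref{sCohomology}. The facts we quote from elliptic theory are stated in the appendix. No result of \cite{Me} or \cite{MeH} is assumed.

\section{The boundary structure}\label{sBoundary}

Let $\bT\M$ be the bundle whose sections are the vector fields tangent to $\partial\M$. The complex $b$-structure is an involutive subbundle $\bT^{0,1}\M\subset\C\bT\M$ complementary to its conjugate; write $J$ for the corresponding endomorphism of $\bT\M$. Fix a compact connected component $\N$ of $\partial\M$. Defining functions $\rr$ are taken positive in the interior.

Along $\N$, the natural map from $\C\bT\M$ onto $\C T\N$ respects brackets, and its kernel is spanned by the real section $\rr\partial_\rr$. It therefore identifies $\bT^{0,1}\M|_\N$ with an involutive subbundle $\Veebar$ such that
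\begin{equation}\label{Elliptic}
\Vee+\Veebar=\C T\N.
\end{equation}
The image of $J(\rr\partial_\rr)-i\rr\partial_\rr$ is a real nowhere vanishing section $\T$ of $\Veebar$.

Every involutive subbundle of $\C T\N$ has a differential, acting on sections of the exterior powers of its dual: extend the section to a differential form, apply $d$, and restrict. By involutivity the extension does not matter. The differential of $\Veebar$ is denoted $\Deebar$; it is the operator induced by $\bdeebar$ on $\N$. Since $\T$ is a section of $\Veebar$, interior multiplication by $\T$, denoted $\inner$, also passes to restrictions. Hence so do the Lie derivative and Cartan's formula
\begin{equation}\label{Cartan}
\Lie_\T=\Deebar\inner+\inner\Deebar.
\end{equation}
From now on a \emph{form} is a section of $\Wedge^q\Veebar^*$, smooth unless stated otherwise.

The section $\bdeebar\rr/\rr$ is smooth up to the boundary and equals $\bdeebar\log\rr$ in the interior, so it restricts to a $\Deebar$-closed $1$-form $\beta_\rr$. The definition of $\T$ gives $\langle\beta_\rr,\T\rangle=a_\rr-i$ with $a_\rr$ real-valued. The indicial family, induced on $\N$ by $\rr^{-i\sigma}\,\bdeebar\,\rr^{i\sigma}$, is
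\begin{equation*}
\Dbar(\sigma)\phi=\Deebar\phi+i\sigma\beta_\rr\wedge\phi.
\end{equation*}
For each $\sigma$ this is a complex with principal symbol $i(\xi|_{\Veebar})\wedge{}$. It is elliptic, because by \eqref{Elliptic} no nonzero real covector $\xi$ vanishes on $\Veebar$.

\begin{definition}
The boundary spectrum $\spec^q_{b,\N}(\bdeebar)$ is the set of $\sigma\in\C$ at which $\Dbar(\sigma)$ has nonzero cohomology in degree $q$. The family $\Dbar(\sigma)$ also acts on germs of form-valued meromorphic functions of $\sigma$ modulo holomorphic ones. The cohomology sheaves of this complex are denoted $\mathfrak H^q_{\bdeebar}(\N)$.
\end{definition}

\section{The underlying CR complex}\label{sCR}

Assume that $\Veebar$ has a Hermitian metric invariant under the flow of $\T$ (the flow preserves $\Veebar$ by involutivity), and that $a_\rr$ is a constant $a_\av$. Put
\begin{equation*}
\theta=(a_\av-i)^{-1}\beta_\rr,\qquad \ext=\theta\wedge{},\qquad \Kbar=\ker\theta\subset\Veebar.
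\end{equation*}
Then $\Deebar\theta=0$ and $\inner\theta=1$, so $\Lie_\T\theta=0$. Thus $\Kbar$ is involutive and $\T$-invariant. By \eqref{Elliptic} and a count of ranks, $\C T\N=\K\oplus\Kbar\oplus\C\T$. So $\Kbar$ is a CR structure; its differential is $\deebarb$.

As in \cite[Section~9]{Me}, keep the given metric on $\Kbar$, use its conjugate on $\K$, and make the three summands orthogonal with $|\T|=1$. Exterior products of elements of an orthonormal coframe are taken to be orthonormal. Inner products and formal adjoints refer to this metric and its Riemannian density. Both are $\T$-invariant, so
\begin{equation*}
\Lie_\T^\star=-\Lie_\T,\qquad \ext^\star=\inner,\qquad \inner\ext+\ext\inner=I.
\end{equation*}

Fix $\sigma\in\C$ and write
\begin{equation*}
\tau=(i-a_\av)\sigma,\qquad D=\Dbar(\sigma)=\Deebar-i\tau\ext,\qquad B=\Lie_\T-i\tau.
\end{equation*}
From \eqref{Cartan} and $\Deebar\theta=0$ we get the first row below, and the second is its adjoint:
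\begin{equation}\label{Relations}
\begin{aligned}
D\inner+\inner D&=B,&\qquad D\ext+\ext D&=0,\\
D^\star\ext+\ext D^\star&=B^\star,&\qquad D^\star\inner+\inner D^\star&=0.
\end{aligned}
\end{equation}
Since $D^2=\inner^2=0$, the operator $B$ commutes with $D$ and $\inner$. So does $B^\star=2\operatorname{Im}\tau-B$. Taking adjoints, we conclude that
\begin{equation}\label{Central}
B\text{ commutes with }D,\ D^\star,\ \inner,\ \ext,\text{ and }B^\star.
\end{equation}

Call a form $u$ \emph{horizontal} if $\inner u=0$. Restriction to $\Kbar$ identifies horizontal forms isometrically with sections of $\Wedge^q\Kbar^*$, and it kills the range of $\ext$. Hence, for horizontal $u$, we have $\deebarb u=\inner\ext\Deebar u=\inner\ext Du$, and
\begin{equation}\label{Horizontal}
Du=\deebarb u+\ext Bu,\qquad D^\star u=\deebarb^\star u
\end{equation}
(compare \cite[(7.7)]{Me}). The first formula is $Du=\inner\ext Du+\ext\inner Du$. For the second, note that $D^\star u$ is horizontal by \eqref{Relations}, and that $(D^\star u,v)=(u,Dv)=(u,\deebarb v)$ for all horizontal $v$.

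Call $\phi$ \emph{harmonic} if $D\phi=0$ and $D^\star\phi=0$. The harmonic $q$-forms make up the kernel $\Ha^q_{\Dbar(\sigma)}(\N)$ of $DD^\star+D^\star D$. Let $\E^q$ be the subspace of horizontal ones. By \eqref{Horizontal} and $Bu=\inner Du$,
\begin{equation}\label{DefE}
\E^q=\{u\in C^\infty(\N;\Wedge^q\Kbar^*):\deebarb u=0,\ \deebarb^\star u=0,\ Bu=0\}.
\end{equation}

\section{Spectrum}\label{sSpectrum}

Let $\square_b=\deebarb\deebarb^\star+\deebarb^\star\deebarb$ be the Kohn Laplacian. It commutes with $B$ and $B^\star$ by \eqref{Central} and \eqref{Horizontal}. With derivatives taken in the sense of distributions, set
\begin{align*}
\Ha^q_{\deebarb}(\N)&=\{u\in L^2(\N;\Wedge^q\Kbar^*):\square_bu=0\},\\
\Dom_q&=\{u\in\Ha^q_{\deebarb}(\N):\Lie_\T u\in L^2\}.
\end{align*}

\begin{definition}
The spectrum of $-i\Lie_\T:\Dom_q\to\Ha^q_{\deebarb}(\N)$ is denoted $\spec^q_0(-i\Lie_\T)$, and $\Ha^q_{\deebarb,\tau}(\N)$ is the kernel of $-i\Lie_\T-\tau=-iB$ in $\Dom_q$. In degrees where $\Wedge^q\Kbar^*=0$ the spectrum is empty.
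\end{definition}

\begin{lemma}\label{Resolvent}
We have $\Ha^q_{\deebarb,\tau}(\N)=\E^q$, and $\tau\in\spec_0^q(-i\Lie_\T)$ if and only if $\E^q\ne0$.
\end{lemma}

\begin{proof}
The operator $P=\square_b+B^\star B$ on horizontal $q$-forms is formally selfadjoint. It is elliptic, as its principal symbol is $\bigl|\xi|_{\Kbar}\bigr|^2+\langle\xi,\T\rangle^2=\bigl|\xi|_{\Veebar}\bigr|^2$. A distribution $u$ with $Pu=0$ is therefore smooth, and
\begin{equation*}
0=(Pu,u)=\|\deebarb u\|^2+\|\deebarb^\star u\|^2+\|Bu\|^2.
\end{equation*}
By \eqref{DefE}, $\ker P\subset\E^q\subset\Ha^q_{\deebarb,\tau}(\N)\subset\ker P$, so these spaces coincide. If they are nonzero, then $\tau$ is an eigenvalue.

Suppose they are zero, so that $B$ is injective on $\Dom_q$. Given $f\in\Ha^q_{\deebarb}(\N)$, Theorem~\ref{Fredholm} provides $g\in H^2$ with $Pg=f$. Then $P\square_bg=\square_bf=0$, so $\square_bg=0$. Hence $u=B^\star g$ satisfies
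\begin{equation}\label{Inverse}
\square_bu=0,\qquad Bu=Pg=f,\qquad \|u\|_{H^1}\le C\|f\|.
\end{equation}
Thus $B:\Dom_q\to\Ha^q_{\deebarb}(\N)$ has a bounded inverse, and $\tau$ is not in the spectrum.
\end{proof}

\section{Indicial cohomology}\label{sCohomology}

The point is that $\inner$ and $\ext$ preserve harmonicity. Let $\phi$ be a harmonic $q$-form and put $v=\inner\phi$. By \eqref{Relations}, $D^\star v=0$ and $Dv=B\phi$. By \eqref{Central},
\begin{equation}\label{Key}
\|Dv\|^2=(v,D^\star B\phi)=(v,BD^\star\phi)=0.
\end{equation}
So $\inner\phi\in\E^{q-1}$.

Next let $v$ be any element of $\E^{q-1}$. By \eqref{Relations}, $D\ext v=0$ and $D^\star\ext v=B^\star v$. Since $B$ commutes with $B^\star$, we have $\|B^\star v\|=\|Bv\|=0$. So $\ext v$ is harmonic.

It follows that for harmonic $\phi$ the horizontal form $\phi-\ext\inner\phi$ is harmonic too. This gives the orthogonal decomposition
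\begin{equation}\label{Splitting}
\Ha^q_{\Dbar(\sigma)}(\N)=\E^q\oplus\ext\,\E^{q-1},
\end{equation}
where $\ext$ is an isometry on $\E^{q-1}$. Mendoza's theorem now follows.

\begin{theorem}[{\cite[Theorem~9.2]{Me}}]\label{Main}
Let $\N$ be a compact boundary component of a complex $b$-manifold. Assume that $\Veebar$ has a $\T$-invariant Hermitian metric and that $\rr$ is a defining function with $\langle\beta_\rr,\T\rangle=a_\av-i$ constant. Then, for every $q$,
\begin{equation*}
\spec^q_{b,\N}(\bdeebar)=(i-a_\av)^{-1}\bigl(\spec_0^q(-i\Lie_\T)\cup\spec_0^{q-1}(-i\Lie_\T)\bigr),
\end{equation*}
and for every $\sigma\in\C$,
\begin{equation*}
\Ha^q_{\Dbar(\sigma)}(\N)=\Ha^q_{\deebarb,\tau}(\N)\oplus\theta\wedge\Ha^{q-1}_{\deebarb,\tau}(\N),\qquad \tau=(i-a_\av)\sigma.
\end{equation*}
\end{theorem}

\begin{proof}
The second formula is \eqref{Splitting} with the first assertion of Lemma~\ref{Resolvent}. By the Hodge theorem \eqref{Hodge} and \eqref{Splitting}, $\sigma\in\spec^q_{b,\N}(\bdeebar)$ exactly when $\E^q\ne0$ or $\E^{q-1}\ne0$. The second assertion of the lemma turns this into the first formula.
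\end{proof}

In \cite{Me} the form $u+\theta\wedge v$ is written as the pair $(u,v)$, so the factor $\theta$ does not appear there.

\medskip
The splitting also determines the indicial cohomology sheaf. Surjectivity in the next statement is \cite[Proposition~9.5]{Me}.

\begin{proposition}\label{Poles}
Under the hypotheses of Theorem~\ref{Main}, let $\sigma_0\in\C$ and $\tau_0=(i-a_\av)\sigma_0$. Then $u\mapsto[u/(\sigma-\sigma_0)]$ is an isomorphism from $\Ha^q_{\deebarb,\tau_0}(\N)$ onto the stalk of $\mathfrak H^q_{\bdeebar}(\N)$ at $\sigma_0$.
\end{proposition}

\begin{proof}
Let $D$ and $\E^q=\Ha^q_{\deebarb,\tau_0}(\N)$ refer to $\sigma_0$. In the coordinate $z=(1+ia_\av)(\sigma-\sigma_0)$ we have $\Dbar(\sigma)=D+z\ext$. If $u\in\E^q$, then $(D+z\ext)(u/z)=\ext u$ is holomorphic, so the map is well defined.

If $u/z$ is the singular part of $(D+z\ext)\sum_k z^{-k}\psi_k$, then $u=D\psi_1+\ext\psi_2$. Both terms are orthogonal to $u$, since $D^\star u=0$ and $\inner u=0$. So $u=0$, and the map is injective.

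Now let $\phi=\sum_{k=1}^\mu z^{-k}\phi_k$ be such that $(D+z\ext)\phi$ is holomorphic. Then $D\phi_\mu=0$, so by \eqref{Hodge} and \eqref{Splitting}
\begin{equation*}
\phi_\mu=u+\ext v+D\psi,\qquad u\in\E^q,\quad v\in\E^{q-1}.
\end{equation*}
Subtracting
\begin{equation*}
(D+z\ext)(z^{-\mu}\psi+z^{-\mu-1}v)=z^{-\mu}(D\psi+\ext v)+z^{1-\mu}\ext\psi
\end{equation*}
from $\phi$, we may assume that $\phi_\mu=u$. If $\mu=1$ we are done. If $\mu>1$, the coefficient of $z^{1-\mu}$ in $(D+z\ext)\phi$ vanishes, that is, $\ext u=-D\phi_{\mu-1}$. The form $\ext u$ is then harmonic and exact, hence zero. So $u=0$ and the order of the pole has dropped. Surjectivity follows by induction on $\mu$.
\end{proof}

The proofs are now complete. The following remarks recover two auxiliary results of \cite{Me} that we did not need.

\begin{remark}
The operator $-i\Lie_\T$ on $\Dom_q$ is selfadjoint with compact resolvent. Indeed, $\E^q=0$ for nonreal $\tau$, because $\Lie_\T^\star=-\Lie_\T$. By \eqref{Inverse} the resolvent at such $\tau$ is bounded into $H^1$. So it is compact and $\Dom_q\subset H^1$. The operator is thus symmetric with $\pm i$ in its resolvent set, and therefore selfadjoint.
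\end{remark}

\begin{remark}
A defining function with $a_\rr$ constant exists whenever $\Veebar$ has an invariant metric \cite[Lemma~7.10]{Me}. To see this, construct an invariant density as in Section~\ref{sCR}, with the orthogonal complement of $\T$ in $\Veebar$ in place of $\Kbar$. For any $\rr$, write $\beta_\rr=\phi+\Deebar f$ with $\phi$ harmonic for $\Deebar$. At $\sigma=0$, the computation \eqref{Key} uses only \eqref{Cartan} and $\Lie_\T^\star=-\Lie_\T$, so $\Deebar\inner\phi=0$. The functions killed by $\Deebar$ form a finite-dimensional algebra, so each satisfies a polynomial equation and is constant on the connected manifold $\N$. Hence $\operatorname{Re}\inner\phi=a_\rr-\T\operatorname{Re}f$ is constant. This function is $a_{\rr'}$ for $\rr'=e^{-w}\rr$, where $w$ is a smooth real extension of $\operatorname{Re}f$ to $\M$.
\end{remark}

\appendix

\section{Elliptic operators}

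The following standard facts can be found in Wells \cite[Chapter~IV, Sections~4 and~5]{We}. We write $H^s$ for the $L^2$ Sobolev spaces.

\begin{theorem}\label{Fredholm}
Let $P$ be a formally selfadjoint elliptic differential operator of order two on a Hermitian vector bundle over a closed manifold with a smooth positive density. Its kernel in distributions is finite-dimensional and consists of smooth sections. There is a constant $C$ such that every $f\in L^2$ orthogonal to this kernel equals $Pg$ for some $g\in H^2$ with $\|g\|_{H^2}\le C\|f\|$. If $f$ is smooth, so is $g$.
\end{theorem}

Applied to the Laplacian of a first order elliptic complex $D$, this yields the Hodge theorem: on smooth sections there is, in each degree, an orthogonal decomposition
\begin{equation}\label{Hodge}
\ker D=(\ker D\cap\ker D^\star)\oplus\operatorname{range}D,
\end{equation}
whose first summand is finite-dimensional.

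\end{document}
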